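\documentclass{epl2}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Diameter and box dimension of growing networks with aging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Diameter and box dimension of growing networks with aging}
\institute{}

\abstract{
We study recursive trees of size $N$ in which the probability of attaching to a vertex decays as $(\text{age})^{-\mu}$, with $1\le\mu<2$. We prove that their geometry changes at $\mu=3/2$, a point that the mean depth does not detect. The diameter exceeds the mean depth by a factor of order $(\ln N)^{2-\mu}$ when $1<\mu<3/2$, by a factor of order $(\ln\ln N)^{1/2}$ when $\mu=3/2$, and by a bounded factor when $\mu>3/2$. We obtain the exact amplitudes of the height and the diameter for $1\le\mu\le3/2$, including the small-to-large-world point $\mu=1$. For $1<\mu<2$ the box dimension is $\min\{2,1/(\mu-1)\}$.
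}

\begin{document}

\maketitle

The linear extent of a network can be measured by a typical distance, by the largest distance, or by covering the network with balls \cite{shm}. For a lattice these measurements agree. Dorogovtsev, Krapivsky and Mendes \cite{dkm} used the first one to describe the passage from a small to a large world in trees whose vertices lose attractiveness as $(\text{age})^{-\mu}$. They found that the mean depth grows as $3\pi^{-2}(\ln N)^2$ at $\mu=1$ and as $N^{\mu-1}$ for $1<\mu<2$. In the latter range they assigned the network the dimension $1/(\mu-1)$. They also stated that the diameter behaves like the mean depth.

The depth of a single vertex is now well understood. For $1<\mu<2$ it is the number of jumps of a random walk with a barrier, whose limit law is known \cite{im,hm}. For the kernel $1/\text{age}$ the ancestors of a vertex form the harmonic descent chain \cite{ajl}, which also describes a leaf of the critical beta-splitting tree \cite{ap}. The largest depth depends on how different lines of ancestors overlap. It has been found for uniform attachment \cite{p}, for scaled attachment (the analogue of $\mu<1$) \cite{dff}, for attachment within a window of recent vertices \cite{abdms}, and for the beta-splitting tree \cite{ma}. Hammond and Sheffield \cite{hs} showed that the stationary version of the aging model on $\mathbb Z$ has infinitely many components when $1<\mu<3/2$ and one component when $\mu>3/2$; see also Ref.~\cite{bgks}. To our knowledge, the height, the diameter and the covering numbers of the aging network have not been determined for $1\le\mu<2$. We determine them here (the covering numbers for $\mu>1$), and find that the statement of Ref.~\cite{dkm} on the diameter fails for $1<\mu\le3/2$.

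The vertices are labelled $0,1,\ldots,N$, and $0$ is the root. Independently for each $n\ge1$, vertex $n$ chooses the parent $n-a$, $1\le a\le n$, with probability $w(a)/W(n)$, where $W(n)=\sum_{a\le n}w(a)$. We assume only that $w(a)>0$ and
\begin{equation}
w(a)\cong A\,a^{-\mu},\qquad a\to\infty .
\label{kernel}
\end{equation}
When $\mu>1$ we normalize the kernel by $\sum_a w(a)=1$. The sign $\cong$ means that the ratio tends to $1$, and $\asymp$ that it lies between positive constants. The positive constants $c,C$ may change from line to line. They may depend on the kernel and on parameters that have been fixed, but not on $N$, on labels or on scales. ``With high probability'' means with probability tending to $1$.

\section{Results}
Let $\ell_n$ be the depth of vertex $n$, let $H_N=\max_{n\le N}\ell_n$ be the height, and let $D_N$ be the diameter. Our first result is that, for $1\le\mu\le3/2$,
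\begin{equation}
\EE\left|\frac{H_N}{h_N}-1\right|\to0,\qquad
\EE\left|\frac{D_N}{2h_N}-1\right|\to0
\label{main}
\end{equation}
as $N\to\infty$, where
\begin{equation}
h_N=
\begin{cases}
C_*\,(\ln N)^2 & \mu=1\\
A^{-1}C_3(\mu)\,N^{\mu-1}(\ln N)^{2-\mu} & 1<\mu<3/2\\
A^{-1}\pi^{-1/2}\,(N\ln\ln N)^{1/2} & \mu=3/2 .
\end{cases}
\label{hN}
\end{equation}
The amplitudes are
\begin{equation}
C_3(\mu)=\frac{1}{\Gamma(2-\mu)}\left[\frac{(\mu-1)(3-2\mu)}{2-\mu}\right]^{2-\mu},
\qquad
C_*=\frac{1+\Theta}{2\chi(\Theta)}\approx1.131 .
\label{amp}
\end{equation}
Here $\chi(\theta)=\psi(1+\theta)+\gamma$, with $\psi$ the digamma function and $\gamma$ Euler's constant, and $\Theta\approx3.379$ is the unique positive root of
\begin{equation}
2\left[\ln\Gamma(1+\Theta)+\gamma\Theta\right]=(1+\Theta)\,\chi(\Theta).
\label{Theta}
\end{equation}
For comparison, we show that $\EE\ell_N\asymp N^{\mu-1}$ throughout $1<\mu<2$, and that
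\begin{equation}
\EE H_N\asymp\EE D_N\asymp N^{\mu-1},\qquad 3/2<\mu<2 .
\label{above}
\end{equation}

Our second result concerns the smallest number $N_B(r)$ of balls of radius $r$ that cover the tree. Uniformly in integers $2\le r\le cN^{\mu-1}$,
\begin{equation}
\EE N_B(r)\asymp
\begin{cases}
N\,r^{-2} & 1<\mu<3/2\\
N\,r^{-2}\ln r & \mu=3/2\\
N\,r^{-1/(\mu-1)} & 3/2<\mu<2 .
\end{cases}
\label{box}
\end{equation}
The box dimension, defined as the exponent of $1/r$, is therefore $\min\{2,1/(\mu-1)\}$.

Thus the intermediate phase of Ref.~\cite{dkm} consists of two phases:
\begin{itemize}
\item[(i)] for $3/2<\mu<2$, the mean depth, the diameter and the covering numbers all give the dimension $1/(\mu-1)$;
\item[(ii)] for $1<\mu<3/2$, the box dimension stays equal to $2$, and the ratio of the diameter to the mean depth diverges.
\end{itemize}
The proofs occupy the next six sections.

\section{Ancestral lines}
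The \emph{line} of $x$ is the sequence formed by $x$, its parent, and so on. A \emph{path} is a decreasing sequence of at least two labels. It is \emph{present} if each label is the parent of the preceding one. We use three general facts.

(a) Let $X_x\ge0$ satisfy $\EE e^{zX_x}\le G$, and let $V$ be a random set independent of these variables. With $\max\emptyset=0$, Jensen's inequality gives
\begin{equation}
\EE\max_{x\in V}X_x\le z^{-1}\ln(1+G\,\EE|V|).
\label{jensen}
\end{equation}

(b) Suppose that two edge-disjoint paths, each with at least $k$ edges, are present. Then their starting vertices $x_1,x_2$ are at distance
\begin{equation}
d(x_1,x_2)\ge\max\{k,\;3k-H_N\}.
\label{two}
\end{equation}
Indeed, let $v$ be the youngest common ancestor of $x_1$ and $x_2$. At most one of the paths continues beyond $v$, so, say, $d(x_2,v)\ge k$. Then $\ell_v\le H_N-k$ and $d(x_1,v)=\ell_{x_1}-\ell_v\ge2k-H_N$.

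(c) We use the weighted second moment method (see, e.g., Ref.~\cite{ly}) in the following form. Give the paths $\omega$ weights $\phi(\omega)\ge0$, let $Z$ be the total weight of the present paths, and put
\begin{equation}
\Delta=\sum_{\omega,\omega'\ \text{sharing an edge}}\phi(\omega)\phi(\omega')\,\PP(\omega,\omega'\ \text{present}).
\label{Delta}
\end{equation}
Paths without a common edge are either independent or incompatible, so ${\rm Var}\,Z\le\Delta$. If $\Delta=o((\EE Z)^2)$, then $Z/\EE Z\to1$ in probability, while the pairs sharing an edge contribute a vanishing fraction of $Z^2$. Hence, with high probability, two edge-disjoint paths of positive weight are present.

To prove Eq.~\eqref{main} it is enough to establish two bounds:
\begin{itemize}
\item[(U)] $\limsup \EE H_N/h_N\le1$;
\item[(L)] for every $\epsilon>0$, with high probability two edge-disjoint paths with at least $(1-\epsilon)h_N$ edges are present.
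\end{itemize}
Indeed, (L) gives $\EE(1-H_N/h_N)_+\to0$, which with (U) proves the first limit in \eqref{main}. Then (L), Eq.~\eqref{two} and $D_N\le2H_N$ give $D_N/2h_N\to1$ in probability. This convergence also holds in mean, because $H_N/h_N$ is uniformly integrable.

\section{Depth tail}
In this and the next three sections $1<\mu<2$, and we write
\[
\alpha=\mu-1,\qquad b=A\,\Gamma(1-\alpha)/\alpha .
\]
Let $\Phi_n(t)=\sum_{a\le n}w(a)(1-e^{-at})$. Equation~\eqref{kernel} gives $\Phi_\infty(\lambda)\cong b\lambda^\alpha$ as $\lambda\to0$.

We claim that for every $\epsilon\in(0,1)$ there are $\kappa,\lambda_0>0$ such that
\begin{equation}
\EE\exp\left[(1-\epsilon)b\lambda^\alpha\ell_n\right]\le\exp\left[\lambda n+\kappa(\lambda n)^\alpha\right]
\label{tail}
\end{equation}
for all $n\ge0$ and $0<\lambda\le\lambda_0$.

Put $z=(1-\epsilon)b\lambda^\alpha$ and $F(n)=\lambda n+\kappa(\lambda n)^\alpha$. The claim holds at $n=0$. Suppose that it holds below $n$. Concavity gives $F(n-a)\le F(n)-aF'(n)$, and $W(n)\le1$, so
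\[
\EE e^{z\ell_n}\le e^{z}\sum_{a\le n}\frac{w(a)}{W(n)}\,e^{F(n-a)}\le e^{z+F(n)}\left[1-\Phi_n(F'(n))\right].
\]
It suffices to check that $\Phi_n(F'(n))\ge z$. If $\lambda n\ge K$, then
\[
\Phi_n(F'(n))\ge\Phi_\infty(\lambda)-Cn^{-\alpha}\ge\Phi_\infty(\lambda)-CK^{-\alpha}\lambda^\alpha\ge z
\]
for a large fixed $K$ and small $\lambda$. If $\lambda n<K$, we use
\[
\Phi_n(t)\ge c\min\{tn^{1-\alpha},\,t^\alpha,\,1\}.
\]
This follows from the terms $a\le\min\{n,1/t\}$ when $t<1$, and from the term $a=1$ otherwise. For $t=F'(n)$ we have $tn^{1-\alpha}\ge\kappa\alpha\lambda^\alpha$ and $t\ge\kappa\alpha K^{\alpha-1}\lambda$. Taking $\kappa$ large and $\lambda_0$ small completes the induction.

In particular, the choice $\lambda=\lambda_0/y$ shows that, for some $\beta>0$,
\begin{equation}
\EE\exp(\beta\ell_n/y^\alpha)\le C\qquad(y\ge1,\ n\le3y).
\label{expmom}
\end{equation}

\section{Merging of lines}
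Let $\xi_n$, $n\in\mathbb Z$, be independent with law $w$. The edges $n\to n-\xi_n$ form the forest of Ref.~\cite{hs}, which we call the \emph{free forest}. We build the tree by accepting the parent $n-\xi_n$ when it is nonnegative, and otherwise drawing a new parent with the law $w(a)/W(n)$. Every free edge within $\{0,\ldots,N\}$ is then an edge of the tree.

Let $u(j)$ be the probability that the free line of $x$ visits $x-j$, with $u(0)=1$ and $u(j)=0$ for $j<0$. Doney's renewal theorem \cite{do} applies to aperiodic laws for which $\PP(\xi>j)$ is regularly varying of index $-\alpha\in(-1,0)$ and $jw(j)/\PP(\xi>j)$ is bounded. It states that $j\,\PP(\xi>j)\,u(j)\to\pi^{-1}\sin\pi\alpha$. In our case this gives $u(j)\asymp(1+j)^{\alpha-1}$ for $j\ge0$. Define
\[
U(y)=\sum_{j=0}^yu(j)\asymp y^\alpha,\qquad B_y=\sum_{j=0}^yu(j)^2,
\]
and
\begin{equation}
M_y=y^{1-2\alpha}B_y\asymp
\begin{cases}
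y^{1-2\alpha}&\alpha<1/2\\
\ln(2y)&\alpha=1/2\\
1&\alpha>1/2 .
\end{cases}
\label{M}
\end{equation}
We also put $\sigma_y=y/M_y$ and $\rho_y=\min\{1,1/\sigma_y\}\asymp M_y/y$. Since $\ell_N$ is at least the number of free steps from $N$ that stay nonnegative, $\EE\ell_N\ge U(N)-1$. Together with Eq.~\eqref{expmom}, this proves $\EE\ell_N\asymp N^\alpha$.

\emph{Two lines.} Let $f(x_1,x_2;v)$ be the probability that $v$ is the largest common vertex of the free lines of $x_1$ and $x_2$. This probability is the same for two independent walks, because the lines use different variables $\xi_n$ until they meet. Decomposing two independent walks at their first meeting gives
\begin{equation}
u(x_1-v)\,u(x_2-v)=\sum_{v'\ge v}f(x_1,x_2;v')\,u(v'-v)^2 .
\label{renew}
\end{equation}
Take a window $I=\{x-y+1,\ldots,x\}$, and let $q(x_1,x_2)=\sum_{v\in I}f(x_1,x_2;v)$ be the probability of merging in $I$. Then, for all $x_2,v\in I$,
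\begin{equation}
\sum_{x_1\in I}q(x_1,x)\ge c\sigma_y,\qquad
\sum_{x_1\in I}q(x_1,x_2)\le C\sigma_y,\qquad
\sum_{x_1,x_2\in I}f(x_1,x_2;v)\le C\sigma_y .
\label{three}
\end{equation}
Each bound comes from summing Eq.~\eqref{renew}.
\begin{itemize}
\item For the first, set $x_2=x$ and sum over $x_1,v\in I$. The left side is $\sum_{j<y}u(j)U(j)\ge U(y-1)^2/2$. The right side is at most $B_y\sum_{x_1}q(x_1,x)$.
\item For the second, sum over $x_1\in I$ and $x-2y<v\le x$. The left side is at most $U(2y)^2$. The right side is at least $B_y\sum_{x_1}q(x_1,x_2)$.
\item For the third, set $v=0$ and sum over $x_1,x_2\in[0,2y]$. The left side is $U(2y)^2$. The right side is at least $B_y\sum_{x_1,x_2\in[v',v'+y]}f(x_1,x_2;v')$, and this last sum does not depend on $v'$.
\end{itemize}

\emph{Three lines.} Mark each vertex independently with probability $\rho_y$. Let $Y$ count the marked vertices of $I$ whose free lines merge in $I$ with the free line of $x$. We claim that
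\begin{equation}
\PP(Y\ge1)\ge c_0>0
\label{c0}
\end{equation}
uniformly in $y$. This is clear if $\rho_y=1$, so let $\rho_y=1/\sigma_y$. By Eq.~\eqref{three}, $\EE Y\asymp1$.

Suppose that the lines of $x_1,x_2,x$ all merge in $I$. Some pair merges first, at a vertex $v$, and the remaining line then merges with the line of $v$. The four path segments involved have no common edges, so their probabilities multiply. The probability of this event is therefore at most
\[
\sum_{v\in I}\big[f(x_1,x_2;v)\,q(v,x)+f(x_1,x;v)\,q(v,x_2)+f(x_2,x;v)\,q(v,x_1)\big].
\]
By Eq.~\eqref{three}, the sum of this expression over $x_1,x_2\in I$ is at most $C\sigma_y^2$. Hence $\EE Y^2\le C$, and Eq.~\eqref{c0} follows from $\PP(Y\ge1)\ge(\EE Y)^2/\EE Y^2$.

\emph{Time to reach a marked line.} Return to the tree, with the same marks. Let $\tau(x)$ be the number of steps that the line of $x$ takes to reach either the root or the line of a marked vertex with label at most $x$. For some $\beta>0$, uniformly in $x$ and $y$,
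\begin{equation}
\EE\exp(\beta\tau(x)/y^\alpha)\le C .
\label{hit}
\end{equation}
For $x<3y$ this follows from Eq.~\eqref{expmom}. For $x\ge3y$, let the line of $x$ leave $I$ after $T$ steps and land at $x'$. Then
\[
\tau(x)\le T+{\bf 1}_{\{Y=0\}}\,\tau(x').
\]
The triple $(T,Y,x')$ is determined by the marks and parent choices in $I$. Given this triple, $\tau(x')$ depends only on the independent marks and choices at labels up to $x'$.

Each step from $I$ has length in $[y,2y]$, and so leaves $I$, with probability at least $cy^{-\alpha}$. Thus $T$ is dominated by a geometric variable, and $\EE e^{2\beta T/y^\alpha}\to1$ as $\beta\to0$, uniformly in $x$ and $y$. By Eq.~\eqref{c0} and the Cauchy--Schwarz inequality, we can choose $\beta$ so that
\[
\EE e^{\beta T/y^\alpha}\le2,\qquad \EE\big[e^{\beta T/y^\alpha};\,Y=0\big]\le1-c .
\]
The left side $G_x$ of Eq.~\eqref{hit} then obeys $G_x\le2+(1-c)\max_{x'<x}G_{x'}$. This proves Eq.~\eqref{hit}.

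\emph{A hierarchy of marks.} We now reveal lines from successively denser sets of vertices, an idea familiar from uniform spanning trees \cite{sch}. Let $2^m\le N<2^{m+1}$. For $0\le j\le m$, let $V_j\subset\{0,\ldots,N\}$ be a set of marks of density $\rho_{2^j}$. These sets are independent of each other and of the tree. Let $V_{-1}$ contain all vertices.

For $x\in V_{j-1}$, let $\tau_j(x)$ be the time $\tau(x)$ defined by the marks $V_j$. Call the first $\tau_j(x)$ steps of the line of $x$ a \emph{branch of level} $j$. The whole lines of the vertices $x\in V_m$ are the branches of level $m+1$, with $\tau_{m+1}(x)=\ell_x$. By downward induction, every line from $V_{j-1}$ is contained in the branches of levels $\ge j$. So each branch ends at the root or on a branch of higher level. For $0\le j\le m+1$,
\begin{equation}
\EE|V_{j-1}|\le CN\rho_{2^j},\qquad \EE\exp\big(\beta\tau_j(x)/2^{j\alpha}\big)\le C,
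\label{levels}
\end{equation}
and $V_{j-1}$ is independent of the variables $\tau_j(x)$.

\section{Box dimension}
Equation~\eqref{box} is the statement that $\EE N_B(r)\asymp N\rho_y$ for $y\asymp r^{1/\alpha}$.

\emph{Upper bound.} Let $y=2^i$ with $0\le i\le m$, and put $r_j=y^\alpha2^{-\alpha(i-j)/2}$ for $j\le i$. Select all branches of level $j>i$, and those branches of level $j\le i$ that are longer than $r_j$. Place a centre at the root. On each selected branch, place a centre at its start and after every $\lceil y^\alpha\rceil$ steps.

From any vertex, follow unselected branches of increasing level until the root or a selected branch is reached. This leads to a centre within distance $\lceil y^\alpha\rceil+\sum_{j\le i}r_j\le Cy^\alpha$. A selected branch carries at most $1+\tau_j/y^\alpha$ centres. By Eq.~\eqref{levels}, the mean number of centres is at most
\[
1+CN\sum_{j>i}\rho_{2^j}\,\frac{2^{j\alpha}}{y^\alpha}
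+CN\sum_{j\le i}\rho_{2^j}\exp\big(-c\,2^{\alpha(i-j)/2}\big).
\]
By Eq.~\eqref{M}, the first sum is at most $C\rho_y$. So is the second, because $\rho_{2^j}\le C2^{i-j}\rho_y$. Since $N\rho_y\ge c$, we obtain $\EE N_B(Cy^\alpha)\le CN\rho_y$. This proves the upper bound for $r\ge C$. For smaller $r$ we use $N_B\le N+1$.

\emph{Lower bound.} Put $k=2r+1$. The sum of $k$ free steps, divided by $k^{1/\alpha}$, converges to a stable law and is therefore tight. So there is an even $y\asymp r^{1/\alpha}$ such that this sum is less than $y/2$ with probability at least $1/2$. For $r\le cN^\alpha$ we have $y\le N$.

Take $\lfloor N/y\rfloor$ disjoint windows of length $y$ in $\{1,\ldots,N\}$, and mark vertices with probability $\epsilon\rho_y$. Call a marked vertex in the upper half of a window \emph{isolated} if its free line makes $k$ steps inside the window, and does not merge there with the line of any other marked vertex of the window. By the second bound in Eq.~\eqref{three}, such a marked vertex is isolated with probability at least $1/2-C\epsilon$. This exceeds $1/4$ for a small fixed $\epsilon$.

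The isolated vertices start disjoint paths of $k$ edges. By Eq.~\eqref{two}, no ball of radius $r$ contains two of them. Hence $\EE N_B(r)\ge cN\rho_y$, and Eq.~\eqref{box} is proved.

\section{Height and diameter}
\emph{Upper bound.} For $x\in V_{j-1}$ we have $\ell_x\le\tau_j(x)+\max_{V_j}\ell$. Iterate this inequality up to a level $i\le m$. By Eqs.~\eqref{jensen} and \eqref{levels}, and because $M_y\le CM_N$ for $y\le N$,
\begin{align}
\EE H_N&\le\EE\max_{x\in V_i}\ell_x+C\sum_{j\le i}2^{j\alpha}\ln(2+M_NN2^{-j})\nonumber\\
&\le\EE\max_{x\in V_i}\ell_x+C\,2^{i\alpha}\ln(2+M_NN2^{-i}).
\label{chain}
\end{align}
If $\alpha>1/2$, take $i=m$. Then $M_N$ and $\EE|V_m|$ are bounded, and Eq.~\eqref{expmom} gives $\EE H_N\le CN^\alpha$. Since $\ell_N\le H_N\le D_N\le2H_N$, Eq.~\eqref{above} follows.

From now on $\alpha\le1/2$. Set
\begin{equation}
J=\ln M_N,\qquad s=\frac{\alpha J}{1-\alpha},\qquad\lambda=\frac sN,\qquad
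k_N=\frac{s^{1-\alpha}N^\alpha}{\alpha b}.
\label{kN}
\end{equation}
Here $J\cong(1-2\alpha)\ln N$ for $\alpha<1/2$, and $J\cong\ln\ln N$ for $\alpha=1/2$. In both cases $k_N\cong h_N$.

Choose $2^i\asymp NJ^{-1/\alpha}$. The last term of Eq.~\eqref{chain} is then $O(N^\alpha)=o(k_N)$, and $\EE|V_i|\le CM_NJ^{1/\alpha}=e^{J+o(J)}$. Equations~\eqref{jensen} and \eqref{tail} give
\[
\EE\max_{x\in V_i}\ell_x\le\frac{J+s+o(J)}{(1-\epsilon)b\lambda^\alpha}\cong\frac{k_N}{1-\epsilon},
\]
because $J+s=s/\alpha$. This proves (U).

\emph{Lower bound.} We look for long paths in the free forest. Let $\Psi(\lambda)=-\ln\sum_aw(a)e^{-\lambda a}$. The tilted law $w(a)e^{\Psi-\lambda a}$ has mean $\Psi'$ and variance $-\Psi''$. Equation~\eqref{kernel} gives $\Psi\cong b\lambda^\alpha$, $\Psi'\cong\alpha b\lambda^{\alpha-1}$ and $|\Psi''|\le C\lambda^{\alpha-2}$. Therefore
\begin{equation}
k_N\Psi'\cong N,\qquad k_N(\Psi-\lambda\Psi')\cong J .
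\label{saddle}
\end{equation}

Fix $\epsilon\in(0,1/2)$ and put $k=\lfloor(1-2\epsilon)k_N\rfloor$. Let $Q$ be the law of a path that starts at a uniform choice among the $\lceil\epsilon N\rceil$ youngest vertices and makes $k$ independent tilted steps. Write $S_i$ for the total length of its first $i$ steps. Call the path \emph{regular} if $|S_i-i\Psi'|\le Ns^{-1/3}$ for all $i\le k$. By Kolmogorov's inequality, it fails to be regular with probability at most $k|\Psi''|s^{2/3}/N^2=O(s^{-1/3})$.

For large $N$, regular paths have positive labels, by Eq.~\eqref{saddle}. For a segment of a regular path with $i$ edges and total length $S$, the ratio of the tilted to the untilted probability is
\begin{equation}
e^{i\Psi-\lambda S}\le\exp\big[k(\Psi-\lambda\Psi')+2s^{2/3}\big]\le e^{(1-\epsilon)J}.
\label{ratio}
\end{equation}

Let $P(\omega)$ be the probability that $\omega$ is present in the free forest. Apply fact (c) to this forest, with $\phi=Q/P$ on regular paths and $\phi=0$ otherwise. Then $\EE Z\to1$.

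Two present paths that share an edge coincide from their first common vertex until one of them ends. At the cost of a factor $2$, assume that $\omega$ ends no later than $\omega'$. Let $\omega^c$ be the common part, and let $\omega^0$ be the part of $\omega$ up to the first common vertex. By Eq.~\eqref{ratio}, this pair contributes to Eq.~\eqref{Delta} the amount
\[
\frac{Q(\omega)Q(\omega')}{P(\omega^c)}\le e^{(1-\epsilon)J}\,Q(\omega^0)\,Q(\omega'),
\]
where $Q(\omega^0)$ is the probability of starting with $\omega^0$. The pair $(\omega^0,\omega')$ determines $\omega$, and $\omega^0$ stops at its first contact with $\omega'$. Hence $\Delta\le2e^{(1-\epsilon)J}p$, where $p$ is the probability that two independent $Q$-paths have a common vertex.

To bound $p$, extend both walks on $\mathbb Z$ to $2k$ steps. Their starting points are uniform, so the mean number of common vertices is at most $(2k+1)^2/(\epsilon N)$. On the other hand, suppose that they meet within their first $k$ steps. After the first meeting, each walk independently visits the point at distance $j\le k$ within $k$ further steps with probability at least $e^{-\lambda j}u(j)$. Since $\lambda k\to0$, the conditional mean number of common vertices is at least $B_k/2$. For $\alpha\le1/2$ we have $B_k\asymp B_N$. Consequently
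\[
p\le\frac{Ck^2}{NB_N}\le\frac{Cs^2}{M_N},\qquad \Delta\le Cs^2e^{-\epsilon J}\to0 .
\]
Fact (c) gives (L). This proves Eq.~\eqref{main} for $1<\mu\le3/2$.

\section{The marginal case}
Let $\mu=1$. We may take $A=1$, so that $W(n)\cong\ln n$. Put $L=\ln N$ and fix $\delta\in(0,1)$. Let $\ell^*_n$ be the number of steps that the line of $n$ takes to reach a label below $N^\delta$, and put $g_n(z)=\EE e^{z\ell^*_n/L}$.

The function $\chi$ has the representation
\[
\chi(\theta)=\int_0^1\frac{1-(1-x)^\theta}{x}\,dx .
\]
It is strictly concave and increases from $0$ to $\infty$. Let $\theta(\cdot)$ be its inverse, and define
\[
\Lambda_t(z)=\int_\delta^t\theta(zs)\,ds,\qquad\Lambda(z)=\int_0^1\theta(zs)\,ds .
\]

\emph{One line.} For each fixed $z>0$, uniformly in $N^\delta\le n\le2N$,
\begin{equation}
g_n(z)=N^{\Lambda_t(z)+o(1)},\qquad t=(\ln n)/L .
\label{g}
\end{equation}
To see this, fix $z'>0$. Put
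\[
F(n)=\int_{\delta L-\sqrt L}^{\ln n}\theta(z's/L)\,ds
\]
when $\ln n\ge\delta L-\sqrt L$, and $F(n)=0$ for smaller $n$. For $N^\delta\le n\le2N$ write $\theta_n=\theta(z't)$. Then
\[
0\le F(n)-F(n-a)\le-\theta_n\ln(1-a/n).
\]
So every term of $\sum_{a\le n}w(a)[1-e^{F(n-a)-F(n)}]$ is at most $C/n$. When $a/n$ stays away from $0$ and $1$, the upper bound is an equality up to $O(1/L)$. The sum is thus a Riemann sum, equal to $\chi(\theta_n)+o(1)=z't+o(1)$ uniformly in $n$. Dividing by $W(n)\cong tL$, we find
\[
\sum_{a\le n}\frac{w(a)}{W(n)}\,e^{F(n-a)}=e^{F(n)}\left[1-\frac{z'+o(1)}{L}\right].
\]
Compare this with the recurrence $g_n=e^{z/L}\sum_aw(a)g_{n-a}/W(n)$, valid for $n\ge N^\delta$. Below $N^\delta$ we have $g_n=1$ and $0\le F(n)\le C\sqrt L$. For large $N$, induction gives $g_n\le e^{F(n)}$ if $z'>z$, and $g_n\ge e^{F(n)-C\sqrt L}$ if $z'<z$. Letting $z'\to z$ proves Eq.~\eqref{g}.

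\emph{The amplitude.} The function $\mathcal I(x)=x\theta'(x)-\theta(x)$ increases strictly from $0$ to $\infty$. So there is a unique $z_*>0$ with
\begin{equation}
z_*\Lambda'(z_*)-\Lambda(z_*)=\int_0^1\mathcal I(z_*s)\,ds=1 .
\label{zstar}
\end{equation}
Write $z_*=\chi(\Theta)$. Differentiating $z\Lambda(z)=\int_0^z\theta(x)\,dx$ gives $\Lambda+z_*\Lambda'=\Theta$ at $z_*$. Thus Eq.~\eqref{zstar} is equivalent to $\Lambda(z_*)=(\Theta-1)/2$. Since
\[
z_*\Lambda(z_*)=\Theta z_*-\int_0^\Theta\chi(\theta)\,d\theta=\Theta z_*-\ln\Gamma(1+\Theta)-\gamma\Theta,
\]
this condition is Eq.~\eqref{Theta}. Moreover,
\[
\Lambda'(z_*)=\frac{1+\Lambda(z_*)}{z_*}=C_* .
\]

\emph{Upper bound.} Equations~\eqref{jensen} and \eqref{g}, with $z=z_*$, give $\EE\max_{n\le N}\ell^*_n\le[C_*+o(1)]L^2$. Hence
\[
\EE H_N\le[C_*+o(1)]L^2+\EE H_{\lfloor N^\delta\rfloor}.
\]
Iteration yields $\limsup\EE H_N/L^2\le C_*/(1-\delta^2)$. Letting $\delta\to0$ proves (U).

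\emph{Lines through a given vertex.} Let $G_z(x,v)=\EE[e^{z\,d(x,v)/L};\ v\text{ is on the line of }x]$, and put $R(v)=\sum_{N/2<x\le N}G_z(x,v)$. For fixed $z>0$, uniformly in $N^\delta\le v\le N$,
\begin{equation}
R(v)\le v^{-1}N^{1+\Lambda_1(z)-\Lambda_t(z)+o(1)},\qquad t=(\ln v)/L .
\label{R}
\end{equation}
We prove this by translating paths. Given $\eta>0$, there is $\zeta\in(0,1)$ such that $W(n+j)/W(n)\le e^{\eta/L}$ whenever $n\ge v$ and $0\le j\le\zeta v$. This holds because $W(n+j)-W(n)\le C\zeta$ and $W(n)\ge\delta L/2$. Shifting all labels of a path by $j$ therefore gives
\[
G_z(x,v)\le G_{z+\eta}(x+j,v+j).
\]
The line of $x'$ has exactly $\ell^*_{x'}$ labels that are at least $N^\delta$. Hence
\[
\sum_{v'\ge N^\delta}G_{z+\eta}(x',v')\,g_{v'}(z+\eta)=\EE\big[\ell^*_{x'}e^{(z+\eta)\ell^*_{x'}/L}\big]\le\frac L\eta\,g_{x'}(z+2\eta).
\]
Multiply the shift inequality by $g_{v+j}(z+\eta)$, and sum over $x$ and $j$. We obtain
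\[
\zeta v\,R(v)\min_{v\le v'\le2v}g_{v'}(z)\le\frac{2NL}{\eta}\max_{x'\le2N}g_{x'}(z+2\eta).
\]
Now use Eq.~\eqref{g} and let $\eta\to0$. This proves Eq.~\eqref{R}.

\emph{Lower bound.} Fix $0<z<z_*$, and define $\nu>0$ by $\int_0^1\mathcal I(zs)\,ds=1-\nu$. Below, $\Lambda_t$ and $\Lambda_t'$ are evaluated at $z$ unless another argument is shown. Since $\mathcal I$ is nonnegative and increasing,
\begin{equation}
z\Lambda_t'-\Lambda_t=\int_\delta^t\mathcal I(zs)\,ds\le(1-\nu)t,\qquad\delta\le t\le1 .
\label{slack}
\end{equation}
Fix $0<\epsilon<\nu\delta/z$. Consider paths $\omega$ that start in $(N/2,N]$ and stop at their first label below $N^\delta$. Let $|\omega|$ be the number of edges. Call such a path \emph{regular} if
\begin{itemize}
\item[(i)] $|\omega|\ge(\Lambda_1'-\epsilon)L^2$, and
\item[(ii)] at most $(\Lambda_t'+\epsilon)L^2$ edges follow each of its vertices $v=N^t\ge N^\delta$.
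\end{itemize}
Put $\phi(\omega)=e^{z|\omega|/L}$ on regular paths, and $\phi=0$ otherwise.

Without conditions (i) and (ii), the mean total weight would be $\sum_xg_x(z)=N^{1+\Lambda_1+o(1)}$. For a small fixed $\eta>0$, Markov's inequality and Eq.~\eqref{g} give, uniformly in $v$,
\[
\EE\big[e^{z\ell^*_v/L};\ \ell^*_v>(\Lambda_t'+\epsilon)L^2\big]\le g_v(z+\eta)N^{-\eta(\Lambda_t'+\epsilon)}\le N^{\Lambda_t-\eta\epsilon/2+o(1)} .
\]
Multiply by $R(v)$ and sum over $v$, using Eq.~\eqref{R} and $\sum_{v\le N}1/v=N^{o(1)}$. The paths violating (ii) have mean weight at most $N^{1+\Lambda_1-\eta\epsilon/2+o(1)}$. Markov's inequality with $g_x(z-\eta)$ gives the same bound for the paths violating (i). Thus $\EE Z=N^{1+\Lambda_1+o(1)}$.

Two present paths that share an edge have a first common vertex $v\ge N^\delta$. They are disjoint before $v$ and coincide after it. Using condition (ii), and then Eqs.~\eqref{g}, \eqref{R} and \eqref{slack}, we obtain
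\begin{align*}
\Delta&\le\sum_vR(v)^2\,g_v(z)\,N^{z(\Lambda_t'+\epsilon)}\\
&\le N^{2+2\Lambda_1+o(1)}\sum_vv^{-1}N^{-t+z\Lambda_t'-\Lambda_t+z\epsilon}
\le(\EE Z)^2\,N^{-\nu\delta+z\epsilon+o(1)} .
\end{align*}
The last exponent is negative for large $N$. By fact (c), two edge-disjoint paths with at least $(\Lambda_1'-\epsilon)L^2$ edges are present with high probability. Let $\epsilon\to0$, then $\delta\to0$, and then $z\to z_*$. Since $\Lambda_1'\to\Lambda'(z_*)=C_*$, this proves (L), and hence Eq.~\eqref{main} at $\mu=1$.

\section{Discussion and summary}
We add three remarks. The explanations in the first two are interpretations, and are not used in the proofs.

(i) One quantity, $M_N$, controls both results. The number of balls of radius $cN^{\mu-1}$ needed to cover the tree is of order $M_N$, so $M_N$ counts the long, essentially separate lines. To leading order, the height for $1<\mu\le3/2$ is that of the longest of $M_N$ independent lines. This number is bounded for $\mu>3/2$, is logarithmic at $\mu=3/2$, and is a power of $N$ for $\mu<3/2$. The mean depth involves only one line and is therefore insensitive to this change.

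(ii) For $w(a)=1/a$, a single line has the same law, up to a shift of labels, as the sequence of clade sizes along the path to a random leaf of the critical beta-splitting tree. The two trees thus share the typical depth $3\pi^{-2}(\ln N)^2$ \cite{dkm,ap}. Their heights differ. Ma \cite{ma} obtained the amplitude $\min_{\theta>0}(1+\theta)/[2\chi(\theta)]\approx0.976$ for the beta-splitting tree. Our $C_*\approx1.131$ is a value of the same function away from its minimum. A line makes most of its steps at large labels. In the beta-splitting tree these lie near the root, where few lines compete, whereas in the aging network they lie near the tips. A similar dependence on the direction of time is known for branching random walks with time-dependent variance \cite{fz}.

(iii) We have not treated $\mu<1$ or $\mu\ge2$. The amplitudes in Eqs.~\eqref{above} and \eqref{box} remain undetermined, as do the fluctuations of the height around $h_N$.

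In summary, the passage from a small to a large world in aging networks contains a further threshold at $\mu=3/2$. Between $\mu=1$ and this threshold the box dimension equals $2$, and the diameter carries a logarithmic factor that is absent from the mean depth. On the closed interval $1\le\mu\le3/2$ the diameter is asymptotically twice the height, and both are given by Eq.~\eqref{hN}.

\end{document}
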